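\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PS}{\mathrm{PS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}

\title[Sets with no Piatetski-Shapiro difference]{On the size of sets of integers with no Piatetski-Shapiro difference}
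\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\alpha>1$, consider the subsets of $\{1,\ldots,N\}$ in which no two elements differ by a number of the form $\lfloor n^\alpha\rfloor$. The greedy algorithm gives such a set of size $\gg N^{1-1/\alpha}$, whereas the exponent in O'Keeffe's upper bound tends to $4/5$ as $\alpha\to1$. We show that the true exponent tends to $0$. For the differences $\lfloor n\log n\rfloor$, and for every superlinear Hardy field sequence of growth $n^{1+o(1)}$, we obtain the bound $N^{o(1)}$. Furthermore, we prove that, for every non-integral $\alpha>0$, colouring the pairs $\{a,a'\}$ by the parity of $\lfloor|a-a'|^\alpha\rfloor$ leaves no monochromatic subset of $\{1,\ldots,N\}$ larger than $N^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Sets with no difference in $\PS(\alpha)$}

For a set $D$ of positive integers, let $\cM(D,N)$ be the largest cardinality of a set $A\subset\{1,\ldots,N\}$ with $(A-A)\cap D=\emptyset$. For $\alpha>1$, put $\PS(\alpha)=\{\lfloor n^\alpha\rfloor:n\in\mathbb{N}\}$ and
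\[
\sigma(\alpha)=\limsup_{N\to\infty}\frac{\log\cM(\PS(\alpha),N)}{\log N}.
\]
Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{Sarkozy} proved that $\cM(\PS(2),N)=o(N)$. Recent preprints show that $3/4<\sigma(2)<1$ \cite{Krachun,OpenAI} and $\sigma(3)\le59/60$ \cite{FLMMR}.

For non-integral $\alpha>1$, a theorem of Rivat and S\'ark\"ozy \cite{RS} implies that $\sigma(\alpha)<1$; see \cite[Theorem~1.2]{OKeeffe}. Near $\alpha=1$, the best bounds of which we are aware are
\begin{equation}\label{known}
1-\frac1\alpha\le\sigma(\alpha)\le2-\frac{6}{5\alpha}\qquad(1<\alpha<6/5).
\end{equation}
The lower bound comes from the greedy algorithm, and the upper bound is due to O'Keeffe \cite[Theorem~1.3]{OKeeffe}. As $\alpha\to1$, they tend to $0$ and $4/5$, respectively. Our main result determines the limit.

\begin{theorem}\label{main}
We have $\sigma(\alpha)\to0$ as $\alpha\to1+0$. That is, for every $\epsilon>0$ there exists $\alpha_0>1$ such that
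\[
\cM(\PS(\alpha),N)\ll_{\alpha,\epsilon}N^\epsilon\qquad(1<\alpha<\alpha_0).
\]
\end{theorem}

Thus even very sparse sets contain large configurations of Piatetski-Shapiro differences.

\begin{corollary}\label{clique}
For every $k\ge2$ and $\epsilon>0$, there exists $\alpha_0>1$ with the following property. If $1<\alpha<\alpha_0$ and $N$ is sufficiently large, then every $A\subset\{1,\ldots,N\}$ with $\#A\ge N^\epsilon$ has $k$ elements whose positive differences all lie in $\PS(\alpha)$.
\end{corollary}
\begin{proof}[Proof of Corollary~$\ref{clique}$ assuming Theorem~$\ref{main}$]
If $A$ has no such elements, then the Erd\H{o}s--Szekeres bound for Ramsey numbers gives $\#A\le(\cM(\PS(\alpha),N)+1)^{k-1}$. Apply Theorem~\ref{main} with $\epsilon/k$.
\end{proof}

Our proof of Theorem~\ref{main} gives no rate of convergence, and the value of $\sigma(\alpha)$ for a fixed $\alpha$ remains unknown. For comparison, we record an explicit bound that needs only classical tools. It improves the upper bound in \eqref{known} and extends its range.

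\begin{theorem}\label{explicit}
For every $1<\alpha<2$, we have $\cM(\PS(\alpha),N)\ll_\alpha N^{3/2-1/\alpha}$.
\end{theorem}

The limiting exponent $1/2$ here reflects a real obstruction. If $q$ is a large integer and $t^{1/\alpha}$ has slope $1/q$ at $t\asymp N$, then this function is nearly $q$-periodic modulo $1$ on an interval of length $\gg N^{1/2}$. Taking suitable residue classes, one finds two sets $A_1,A_2\subset\{1,\ldots,N\}$ of size $\gg_\alpha N^{1/2}$ such that $A_1-A_2$ avoids $\PS(\alpha)$. Hence Theorem~\ref{main} has no analogue for two arbitrary sets.

\subsection{Slowly growing sequences and residue classes}

A \textit{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. The following theorem determines the exponent for sequences such as $\lfloor n\log n\rfloor$, which is as dense as the primes, and $\lfloor n\exp(\sqrt{\log n})\rfloor$.

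\begin{theorem}\label{hardy}
Let $\varphi$ belong to a Hardy field, and assume that $\varphi(t)/t\to\infty$ and $\varphi(t)=t^{1+o(1)}$ as $t\to\infty$. If $D\subset\mathbb{N}$ contains $\lfloor\varphi(n)\rfloor$ for all large $n$, then $\cM(D,N)=N^{o(1)}$.
\end{theorem}

For arbitrary non-integral exponents, the same argument controls residue classes.

\begin{theorem}\label{residue}
Let $\alpha>0$ be non-integral, $q\in\mathbb{N}$, $r\in\mathbb{Z}$ and $\epsilon>0$. If $N$ is sufficiently large, then every $A\subset\{1,\ldots,N\}$ with $\#A\ge N^\epsilon$ has elements $a>a'$ such that $\lfloor(a-a')^\alpha\rfloor\equiv r\pmod q$.
\end{theorem}

\subsection{Related work on forbidden differences and on the method}

For the shifted primes $D=\{p-1\}$, Green \cite{Green} proved that $\cM(D,N)\ll N^{1-c}$ for some $c>0$. His proof, like those in \cite{FLMMR,OKeeffe}, constructs a non-negative cosine polynomial with frequencies in $D\cup\{0\}$.

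We use instead Bourgain's discretized projection theorem \cite{Bourgain}, in the form given by He \cite{He}. Sum-product and projection estimates have been applied to nonlinear oscillatory sums by Bourgain and Dyatlov \cite{BD}, and by Cohen and Dyatlov \cite{CD}, who obtained an uncertainty principle under weak branching assumptions. Passing to uniform subsets and choosing scales by means of a Lipschitz branching function are standard in this area; see \cite{Bourgain,KS}. The use of H\"older's inequality to spread out many Taylor coefficients at once goes back to Vinogradov. We encode the joint distribution of these coefficients in a submodular function of many variables. This function turns out to be differentiable almost everywhere on a particular plane (Lemma~\ref{diff}), which allows us to apply the planar projection theorem to each pair of consecutive coefficients.

\section{More general statements}
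\subsection{Differences with a prescribed fractional part}

Write $\{x\}=x-\lfloor x\rfloor$ and $(z)_j=z(z-1)\cdots(z-j+1)$, with $(z)_0=1$. Theorems~\ref{main}, \ref{hardy} and \ref{residue} are special cases of the next theorem.

\begin{theorem}\label{general}
Let $\theta>0$, $\theta\notin\{2,3,4,\ldots\}$ and $\epsilon>0$. Then there exists $m\in\mathbb{N}$ with the following property. Let $t_0\ge1$, $\xi\in\mathbb{R}$, and let $\psi\colon[t_0,\infty)\to\mathbb{R}$ be a $C^{m+2}$ function such that
\begin{equation}\label{psi}
t^{\theta-1/m}\le t^2|\psi''(t)|\le t^{\theta+1/m},\qquad
\Bigl|\frac{t^j\psi^{(j+2)}(t)}{\psi''(t)}-(\theta-2)_j\Bigr|\le\frac1m
\end{equation}
for all $t\ge t_0$ and $1\le j\le m$. If $D\subset\mathbb{N}$ contains every integer $d\ge t_0$ with $\{\xi-\psi(d)\}<d^{-1/m}$, then $\cM(D,N)\ll_{D,\epsilon}N^\epsilon$.
\end{theorem}

\begin{proof}[Proofs of Theorems~$\ref{main}$, $\ref{hardy}$ and $\ref{residue}$ assuming Theorem~$\ref{general}$]
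For the first two theorems, take $\theta=1$ and $\xi=0$, and let $\psi$ be the inverse function of $t^\alpha$ or $\varphi(t)$. A large integer $d$ is a term of the sequence if $[\psi(d),\psi(d+1))$ contains an integer, that is, if $\{-\psi(d)\}<\psi(d+1)-\psi(d)$. It therefore suffices to verify \eqref{psi} and $\psi(t+1)-\psi(t)\ge t^{-1/m}$ for large $t$. For $\psi(t)=t^{1/\alpha}$, both hold once $\alpha$ is close enough to $1$ in terms of $m$.

In Theorem~\ref{hardy}, composing the given Hardy field with $\psi$ yields a Hardy field that contains $t$ and $\psi'$. For each non-zero element $v$ of it, $tv'/v$ has a limit $\ord v\in[-\infty,\infty]$, and $\log|v|/\log t$ has the same limit. If $\ord v$ is finite and non-zero, then $\ord v'=\ord v-1$. Our assumptions give $\ord\psi'=0$ and $\psi'\to0$. It follows that $\ord\psi''=-1$, since a larger value would make $\psi'$ unbounded and a smaller one would make $\ord\psi'$ negative. Thus $\ord\psi^{(j+2)}=-1-j$ for all $j\ge0$, and the required conditions hold for every $m$.

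For Theorem~\ref{residue}, take $\theta=\alpha$, $\psi(t)=t^\alpha/q$ and $\xi=(r+1/2)/q$, and replace $\epsilon$ with $\epsilon/2$.
\end{proof}

\textbf{Notation.} We write $e(x)=e^{2\pi ix}$. A \textit{dyadic interval} is an interval $[2^ik,2^i(k+1))$ with $i,k\in\mathbb{Z}$. Below we consider sequences of objects, one of which is a real number $R\to\infty$. We suppress the index and pass to subsequences freely. The symbol $o(1)$ refers to this sequence, and $U\approx V$ means $U=R^{o(1)}V$. Such estimates are uniform in the points, intervals and cells concerned. The parameters $n,a,b,\delta,\kappa$ are fixed along the sequence, and implicit constants may depend on them. For $|z|<1$ and $a>0$, let $[z]_a$ be the dyadic interval of length $2^{-\lfloor a\log_2R\rfloor}$ that contains $z$. For $a\le0$, put $[z]_a=[-1,1)$. In both cases $[z]_a$ has length at most $2R^{-a}$.

\subsection{Statements used in the proof of Theorem~$\ref{general}$}

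A \textit{profile} is a non-decreasing $1$-Lipschitz function $f$ on $[0,\infty)$ with $f(0)=0$ such that $f'(0)$ exists and is positive. A \textit{biased family} with profile $f$ is a sequence of tuples $(R,\omega,X,Y,\Phi)$ with $R\to\infty$ and $\omega\to+0$ that satisfies the following conditions.
\begin{itemize}
\item[(B1)] $X$ and $Y$ are non-empty subsets of $[0,\omega]$ with at most $R^{O(1)}$ elements. For every $b>0$, their uniform probability measures $\mu$ and $\nu$ satisfy
\[
\mu([x]_b)\approx\nu([y]_b)\approx R^{-f(b)}\qquad(x\in X,\ y\in Y).
\]
\item[(B2)] $\Phi$ is a real function on $[-\omega,\omega]$. For every $j\ge0$, it is eventually $C^{j+2}$, and $\Phi^{(j+2)}=c_j+o(1)$ uniformly. The constants $c_j$ satisfy $\det(c_{i+j})_{0\le i,j<l}\ne0$ for every $l\ge1$.
\item[(B3)] $\bigl|\iint e(R\Phi(x-y))\,d\mu(x)\,d\nu(y)\bigr|\approx1$.
\end{itemize}

\begin{proposition}\label{reduction}
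If Theorem~$\ref{general}$ is false, then a biased family exists.
\end{proposition}

We index the coordinates of $\mathbb{R}^n$ by $0,\ldots,n-1$ and denote the standard basis by $\be_0,\ldots,\be_{n-1}$. A function $F$ on $\mathbb{R}^n$ is \textit{submodular} if
\[
F(\ba\vee\ba')+F(\ba\wedge\ba')\le F(\ba)+F(\ba'),
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Put
\[
\bp(a,b)=(a,\ a-b,\ \ldots,\ a-(n-1)b).
\]

\begin{proposition}\label{function}
For every $0<\kappa<1/2$, there exists $0<\eta<1$, depending only on $\kappa$, with the following property. If a biased family with profile $f$ exists, then for every $n\ge2$ there is a function $F\colon\mathbb{R}^n\to\mathbb{R}$ satisfying \textup{(i)--(iv)} below.
\begin{itemize}
\item[(i)] $F$ is submodular, and it is non-decreasing and $1$-Lipschitz in each variable. Moreover, $F(\mathbf{0})=0$ and $F(\ba)=F(\ba\vee\mathbf{0})$.
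\item[(ii)] If $1\le l\le n$ and $a_0,\ldots,a_{l-1}\ge1/4$, then $F(\ba)\ge lf(1/4)$.
\end{itemize}
In \textup{(iii)} and \textup{(iv)}, assume that $0<a<1$, $b\ge1/n$, and that $F$ is differentiable at $\bp(a,b)$ with gradient $(\gamma_0,\ldots,\gamma_{n-1})$.
\begin{itemize}
\item[(iii)] If $b\le1-a$ and $f'(1-a)\ge\kappa$, then $\gamma_0\le1-\kappa$.
\item[(iv)] If $f'(b)\ge\kappa$, $0\le j\le n-2$ and $\kappa\le\gamma_j+\gamma_{j+1}\le2-\kappa$, then $\gamma_{j+1}\le\gamma_j-\eta$.
\end{itemize}
\end{proposition}

Here and below, an inequality for $f'$ includes the existence of the derivative. The points $\bp(a,b)$ form a null set when $n\ge3$, so Rademacher's theorem does not provide the differentiability needed in (iii) and (iv). Submodularity does.

\begin{lemma}\label{diff}
Every submodular Lipschitz function on $\mathbb{R}^n$ is differentiable at $\bp(a,b)$ for almost every $(a,b)\in\mathbb{R}^2$.
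\end{lemma}

We prove the two propositions in Sections~\ref{sec:red} and \ref{sec:fun}. In Section~\ref{sec:end}, we prove Lemma~\ref{diff} and show that (i)--(iv) are contradictory for large $n$.

\section{Uniform subsets, exponential sums and projections}

The first lemma is a standard pigeonhole argument.

\begin{lemma}\label{uniform}
Let $\pi_1,\ldots,\pi_k$ be maps on a non-empty finite set $\Omega$, and put $Q=(\log_2(2\#\Omega))^k$. There is $\Omega'\subset\Omega$ with $\#\Omega'\ge\#\Omega/(2Q)$ such that, for each $i$, the cardinalities of any two non-empty fibres of $\pi_i|_{\Omega'}$ have ratio at most $4kQ$.
\end{lemma}
\begin{proof}
There are numbers $n_i$ and a set $\Omega_1$ of at least $\#\Omega/Q$ points whose $\pi_i$-fibres in $\Omega$ have cardinality in $[n_i,2n_i)$ for all $i$. At most $\#\Omega/n_i$ fibres of $\pi_i$ meet $\Omega_1$. Starting from $\Omega_1$, delete a non-empty fibre of some $\pi_i$ whenever fewer than $n_i/(2kQ)$ of its points remain. At most $\#\Omega/(2Q)$ points are deleted in total.
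\end{proof}

\begin{remark}\label{remark}
Suppose that we have a sequence of sets with $\#\Omega\le R^{O(1)}$ and a countable list of maps. Apply Lemma~\ref{uniform} to the first $k$ maps, where $k\to\infty$ slowly, and pass to a diagonal subsequence. We obtain subsets with $\#\Omega'\approx\#\Omega$ on which, for each map $\pi$ in the list, all non-empty fibres have cardinality $\approx R^{c(\pi)}$ for a constant $c(\pi)$.
\end{remark}

The next two lemmas are special cases of \cite[Theorem~2.2]{Baker} and of the double large sieve \cite[Lemma~2.4]{BI}, respectively.

\begin{lemma}\label{gap}
If real numbers $x_1,\ldots,x_J$ avoid an interval of length $\delta\in(0,1)$ modulo $1$, then
\[
\sum_{1\le h\le\lceil2/\delta\rceil}\Bigl|\sum_{j=1}^Je(hx_j)\Bigr|\ge\frac J6.
\]
\end{lemma}

\begin{lemma}[Bombieri--Iwaniec]\label{sieve}
Let $\mu'$ be a finitely supported probability measure on $[-2,2]$, let $|w|\le1$, and let $K\ge1$. Suppose that $\lambda_1,\ldots,\lambda_J$ lie in an interval of length $2K$, and that every unit interval contains $O(1)$ of them. Then
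\[
\Bigl(\sum_{j=1}^J\Bigl|\int w(v)e(\lambda_jv)\,d\mu'(v)\Bigr|\Bigr)^2\ll JK\sup_{v}\mu'([v,v+1/K]).
\]
\end{lemma}

Denote by $|P|_\Delta$ the least number of balls of radius $\Delta$ that cover $P$.

\begin{lemma}[Bourgain]\label{projection}
For every $0<\kappa<1/2$, there exists $0<\eta<1$ such that the following holds for all sufficiently small $\Delta>0$ and all $\gamma\in[\kappa,2-\kappa]$. Let $P\subset[-2,2]^2$, and let $\mu'$ be a probability measure on $[-2,2]$. Assume that
\[
|P|_\Delta\ge\Delta^{\eta-\gamma},\qquad
|P\cap B|_\Delta\le\Delta^{-\eta}\rho^\kappa|P|_\Delta,\qquad
\mu'(I)\le\Delta^{-\eta}\rho^\kappa
\]
for all discs $B$ and intervals $I$ of radius $\rho\ge\Delta$. Then, for all $t$ outside a set of $\mu'$-measure at most $\Delta^\eta$, every $P'\subset P$ with $|P'|_\Delta\ge\Delta^\eta|P|_\Delta$ satisfies
\[
|\{u+tv:(u,v)\in P'\}|_\Delta\ge\Delta^{-\gamma/2-\eta}.
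\]
\end{lemma}

This is the planar case of \cite[Theorem~1]{He}, with the directions parametrized by their slopes. In that statement $\eta$ also depends on $\gamma$. However, if $\eta$ is admissible for $\gamma$, then every smaller positive number is admissible, and $\eta/2$ is admissible throughout $[\gamma-\eta/2,\gamma+\eta/2]$. Compactness gives the uniform version above.

\section{Proof of Proposition~\ref{reduction}}\label{sec:red}

Suppose that Theorem~\ref{general} fails for $\theta$ and $\epsilon$. For every $m$, we can then find $t_0,\xi,\psi,D$ satisfying its assumptions, an integer $N\ge(2t_0)^m$, and a set $A\subset\{1,\ldots,N\}$ with $\#A\ge N^\epsilon$ and $(A-A)\cap D=\emptyset$. We let $m\to\infty$, so that $t_0=N^{o(1)}$.

\textbf{Step 1.} We choose a scale. Use Remark~\ref{remark}, with $N$ in place of $R$, to replace $A$ by a subset of relative size $N^{-o(1)}$ with the following property. For every rational $v\in[0,1]$, each dyadic interval of length $2^{\lfloor v\log_2N\rfloor}$ that meets $A$ contains $N^{\beta(v)+o(1)}$ elements of $A$.

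The function $\beta$ is non-decreasing and $1$-Lipschitz, with $\beta(0)=0$ and $\beta(1)\ge\epsilon$. Extend it to $[0,1]$ by continuity, and put $\beta(v)=0$ for $v<0$. Since dyadic intervals are nested, for every real $v<1$ we have
\begin{equation}\label{beta}
\#(A\cap I)=N^{\beta(v)+o(1)}
\end{equation}
whenever $I$ is a dyadic interval of length $N^{v+o(1)}$ that meets $A$. Fix $u\in(0,1)$ such that $\beta'(u)$ exists and is positive.

\textbf{Step 2.} We choose two pieces of $A$. Put $\ell=2^{\lfloor u\log_2N\rfloor}$, and call a dyadic interval of length $\ell$ \textit{occupied} if it meets $A$. Take an occupied interval $I_1$. For every small fixed $\delta>0$, we have $\beta(u+\delta)>\beta(u)$. By \eqref{beta}, the number of occupied intervals within distance $N^{u+\delta}$ of $I_1$ is therefore at least a fixed positive power of $N$.

Let $I_2$ be the nearest occupied interval at distance at least $\ell\log N$ from $I_1$. Then this distance is $N^{u+o(1)}$. Write $I_i=[s_i,s_i+\ell)$, and interchange the intervals if necessary so that $\Lambda=s_1-s_2>0$. Let $L$ be the power of $2$ with $L\le\Lambda<2L$. We may assume that $L/\Lambda\to\tau\in[1/2,1]$. Put
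\[
X=\frac{(A\cap I_1)-s_1}{L},\qquad Y=\frac{(A\cap I_2)-s_2}{L},\qquad\omega=\frac\ell L=o(1).
\]

\textbf{Step 3.} We choose a frequency. For $x\in X$ and $y\in Y$, the integer $d=\Lambda+L(x-y)$ lies in $[t_0,N]$ and not in $D$. Hence $\{\xi-\psi(d)\}\ge N^{-1/m}$. By Lemma~\ref{gap}, there is an integer $1\le h\le N^{o(1)}$ such that
\[
\Bigl|\iint e\bigl(h\psi(\Lambda+L(x-y))\bigr)\,d\mu(x)\,d\nu(y)\Bigr|\ge N^{-o(1)}.
\]
Define
\[
R=hL^2|\psi''(\Lambda)|=N^{u\theta+o(1)},\qquad
\Phi(t)=\frac{\psi(\Lambda+Lt)}{L^2\psi''(\Lambda)}.
\]
Then (B3) holds. By \eqref{beta}, condition (B1) holds with
\[
f(b)=\frac{\beta(u)-\beta(u-u\theta b)}{u\theta},
\]
which is a profile because $f'(0)=\beta'(u)$.

It remains to check (B2). The case $j=1$ of \eqref{psi} shows that $\psi''(\Lambda+Lt)/\psi''(\Lambda)\to1$ uniformly for $|t|\le\omega$. Thus \eqref{psi} gives $\Phi^{(j+2)}\to c_j=\tau^j(z)_j$, where $z=\theta-2$. Note that $(z)_{i+j}=(z)_i(z-i)_j$, and that $(\cdot)_j$ is a monic polynomial of degree $j$. Vandermonde's formula yields
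\[
\det(c_{i+j})_{0\le i,j<l}=\tau^{l(l-1)}\prod_{0\le i<l}(z)_i\prod_{0\le i<i'<l}(i-i').
\]
This is non-zero because $z$ is not a non-negative integer. \qed

\section{Proof of Proposition~\ref{function}}\label{sec:fun}

Take $\eta$ from Lemma~\ref{projection}. Fix a biased family and an integer $n\ge2$.

\textbf{Step 1.} We construct $F$ and prove (i). For $\by\in[0,\omega]^{2n}$ and $x\in[0,\omega]$, put
\[
g_\by(x)=\sum_{i=1}^n\bigl(\Phi(x-y_i)-\Phi(x-y_{n+i})\bigr),\qquad
z_j(x,\by)=g_\by^{(j+1)}(x).
\]
By (B2) and the mean value theorem, we may assume that $|z_j|<1$ for $0\le j\le n$. By (B3) and H\"older's inequality, there is a positive number $\zeta\approx1$ such that
\[
\iint\cos(2\pi Rg_\by(x))\,d\mu(x)\,d\nu^{2n}(\by)
=\int\Bigl|\int e(R\Phi(x-y))\,d\nu(y)\Bigr|^{2n}d\mu(x)\ge2\zeta.
\]
Let $\Omega$ be the set of $(x,\by)\in X\times Y^{2n}$ such that
\begin{equation}\label{bias}
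\int_I\cos(2\pi Rg_\by)\,d\mu\ge\zeta\mu(I)
\quad\text{for every dyadic interval $I$ with $x\in I\subset[0,1)$}.
\end{equation}
For fixed $\by$, the maximal dyadic intervals in $[0,1)$ that violate this inequality are disjoint, so together they contribute at most $\zeta$ to $\int\cos(2\pi Rg_\by)\,d\mu$. Hence $(\mu\times\nu^{2n})(\Omega)\ge\zeta$.

For every fixed $b>0$, the tuples $\by$ having two coordinates within $R^{-b}$ of each other have measure at most $R^{-f(b)+o(1)}$, and $f(b)>0$. Letting $b\to0$ slowly and discarding at most half of $\Omega$, we may assume that
\begin{equation}\label{separated}
|y_i-y_{i'}|\ge R^{-o(1)}\qquad((x,\by)\in\Omega,\ i\ne i').
\end{equation}

Write $\Omega_x=\{\by:(x,\by)\in\Omega\}$. For $\ba\in\mathbb{R}^n$, an \textit{$\ba$-cell over $x$} is a non-empty fibre of the map
\[
\Omega_x\ni\by\longmapsto\bigl([z_j(x,\by)]_{a_j}\bigr)_{0\le j<n}.
\]
Apply Remark~\ref{remark} to the maps $(x,\by)\mapsto(x,([z_j(x,\by)]_{a_j})_j)$ with $\ba\in\mathbb{Q}^n$ and $(x,\by)\mapsto([x]_b,\by)$ with rational $b>0$. Call the resulting subset $\Omega$ again. It still satisfies \eqref{bias} and \eqref{separated}, and it has measure $\approx1$. Moreover, there are numbers $F(\ba)$ such that
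\begin{equation}\label{cell}
\nu^{2n}(\cC)\approx R^{-F(\ba)}\quad\text{for every $\ba$-cell $\cC$}.
\end{equation}
Consequently, if $\ba\le\ba'$ coordinatewise, then
\begin{equation}\label{subcell}
\text{every $\ba$-cell is the union of $\approx R^{F(\ba')-F(\ba)}$ $\ba'$-cells.}
\end{equation}
Thus $F$ is non-decreasing and $1$-Lipschitz in each variable. It extends continuously to $\mathbb{R}^n$. Since the cells are nested, \eqref{cell} and \eqref{subcell} hold for real parameters as well, uniformly on bounded sets.

We have $F(\mathbf{0})=0$ because $\Omega$ has measure $\approx1$, and $F(\ba)=F(\ba\vee\mathbf{0})$ by definition. Inside a given $(\ba\wedge\ba')$-cell, each $(\ba\vee\ba')$-cell is the intersection of an $\ba$-cell and an $\ba'$-cell. By \eqref{subcell}, this gives submodularity, and (i) follows.

We also record a consequence of uniformity for the second family of maps. By (B1), the map $(x,\by)\mapsto([x]_b,\by)$ has at most $R^{f(b)+o(1)}(\#Y)^{2n}$ non-empty fibres, and they have nearly equal sizes. Hence
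\begin{equation}\label{rows}
\mu\{x'\in[x]_b:(x',\by)\in\Omega\}\approx\mu([x]_b)\qquad((x,\by)\in\Omega).
\end{equation}
This holds first for rational $b>0$, and then for all $b>0$ by nesting.

\textbf{Step 2.} We prove (ii). Fix $x$ and $y_{l+1},\ldots,y_{2n}$, and consider the map
\[
G(y_1,\ldots,y_l)=(z_0(x,\by),\ldots,z_{l-1}(x,\by))
\]
on $[0,\omega]^l$. Its first and second derivatives are bounded. Its Jacobian matrix has the entries $-\Phi^{(j+2)}(x-y_i)$. Take successive divided differences at the points $x-y_1,\ldots,x-y_l$. By (B2), a divided difference of order $i$ of $\Phi^{(j+2)}$ equals $c_{i+j}/i!+o(1)$. Therefore
\[
|\det DG|=\Bigl(\frac{|\det(c_{i+j})_{0\le i,j<l}|}{0!\,1!\cdots(l-1)!}+o(1)\Bigr)\prod_{i<i'\le l}|y_i-y_{i'}|.
\]
At the points that satisfy \eqref{separated}, it follows that $\|(DG)^{-1}\|\le R^{o(1)}$.

These points can thus be covered by $R^{o(1)}$ cubes on each of which $|G(\bu)-G(\bu')|\ge R^{-o(1)}|\bu-\bu'|$. Those among them that $G$ maps into a given cube of side $2R^{-1/4}$ are then covered by $R^{o(1)}$ cubes of side $R^{-1/4}$. By (B1), they have $\nu^l$-measure at most $R^{-lf(1/4)+o(1)}$. Integrating over the other coordinates and using \eqref{cell}, we obtain (ii).

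\textbf{Step 3.} We prove (iii). Put $\tau=1-a\ge b\ge1/n$ and $\ba=\bp(a,\tau)$, so that $a_j=1-(j+1)\tau$. We claim that
\begin{equation}\label{wall}
F(\ba)-F(\ba-\delta\be_0)\le\delta-f(\tau+\delta)+f(\tau)\qquad(0<\delta<a).
\end{equation}
Fix an $(\ba-\delta\be_0)$-cell over some $x$, and form a set $\cY$ by choosing one element from each $\ba$-cell inside it. Write the points of $X\cap[x]_\tau$ as $x+R^{-\tau}v$, where $|v|\le2$, and let $\mu'$ be the uniform probability measure on these values of $v$. Taylor's theorem gives
\[
Rg_\by(x+R^{-\tau}v)=Rg_\by(x)+\sum_{j=0}^{n-1}R^{a_j}z_j(x,\by)\frac{v^{j+1}}{(j+1)!}+O(R^{-\tau}).
\]
For each $j\ge1$, the numbers $R^{a_j}z_j(x,\by)$ with $\by\in\cY$ lie in an interval of length $2$. Hence there is $\cY'\subset\cY$ with $\#\cY'\gg\zeta^n\#\cY$ on which the sum of the terms with $j\ge1$ differs from a single polynomial $Q(v)$ by at most $\zeta/100$ for $|v|\le2$.

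Put $\lambda_\by=R^az_0(x,\by)$. By \eqref{bias},
\[
\Bigl|\int e(Q(v))e(\lambda_\by v)\,d\mu'(v)\Bigr|\ge\zeta/2\qquad(\by\in\cY').
\]
The numbers $\lambda_\by$ lie in an interval of length $2R^\delta$, with $O(1)$ of them in each unit interval. By (B1), an interval of length $R^{-\delta}$ has $\mu'$-measure at most $R^{f(\tau)-f(\tau+\delta)+o(1)}$. Lemma~\ref{sieve} now gives
\[
\#\cY\approx\#\cY'\le R^{\delta-f(\tau+\delta)+f(\tau)+o(1)},
\]
and \eqref{wall} follows from \eqref{subcell}.

Since $b\le\tau$, we have $\bp(a,b)\ge\ba$, with equality in the zeroth coordinate. By submodularity, \eqref{wall} remains true with $\bp(a,b)$ in place of $\ba$. Divide by $\delta$ and let $\delta\to+0$ to obtain (iii).

\textbf{Step 4.} We prove (iv). Put $\gamma=\gamma_j+\gamma_{j+1}$. For $\delta>0$, define
\[
b'=b+\delta,\qquad\bq=\bp(a,b)+\delta(\be_0+\cdots+\be_j),\qquad q_n=a-nb<0.
\]
Then $q_j-q_{j+1}=b'$, and $q_i-q_{i+1}=b$ for $i\ne j$. By the differentiability of $F$ and $f$, we can fix $\delta$ so small that, for all $0\le r\le1$,
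\begin{align}
|F(\bq+r\delta(\be_j+\be_{j+1}))-F(\bq)-r\delta\gamma|&\le\eta\delta/10,\label{lin1}\\
F(\bq+\delta\be_j)-F(\bq)&\le(\gamma_j+\eta/10)\delta,\label{lin2}\\
f(b'+r\delta)-f(b')&\ge(r\kappa-\eta/10)\delta.\label{lin3}
\end{align}
Put $\Delta=R^{-\delta}$. Take $(x_0,\by_0)\in\Omega$, and let $\cC$ be the $\bq$-cell over $x_0$ that contains $\by_0$. For $\by\in\cC$, put
\[
w_i(x,\by)=R^{q_i}\bigl(z_i(x,\by)-z_i(x,\by_0)\bigr)\qquad(0\le i\le n).
\]
Then $|w_i(x_0,\by)|\le2$ for $i<n$, and $|w_n|\le2$ everywhere.

Write the points of $X\cap[x_0]_{b'}$ as $x=x_0+tR^{-b'}$, and let $\mu'$ now be the uniform probability measure on these values $t\in[-2,2]$. We have $q_{i+l}+lb'\ge q_i$ whenever $0\le i\le i+l\le n$, and $q_{j+l}+lb'=q_j+(l-1)\delta$ for $l\ge1$. Expanding at $x_0$, with the remainder expressed through $z_n$, we obtain
\begin{align}
w_i(x,\by)&=O(1)\qquad(0\le i<n),\label{taylor1}\\
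w_j(x,\by)&=w_j(x_0,\by)+t\,w_{j+1}(x_0,\by)+O(\Delta).\label{taylor2}
\end{align}

Let $P$ be the image of $\cC$ under the map $\by\mapsto(w_j(x_0,\by),w_{j+1}(x_0,\by))$. Consider the $(\bq+r\delta(\be_j+\be_{j+1}))$-cells inside $\cC$. Each has an image of diameter $O(\Delta^r)$, and each disc of radius $\Delta^r$ meets $O(1)$ of these images. Hence \eqref{subcell} and \eqref{lin1} give
\[
|P|_\Delta\ge\Delta^{\eta/10-\gamma+o(1)},\qquad
|P\cap B|_\Delta\le\Delta^{r\gamma-\eta/10+o(1)}|P|_\Delta
\]
for every disc $B$ of radius $\Delta^r$. By (B1) and \eqref{lin3}, an interval of radius $\Delta^r$ has $\mu'$-measure at most $\Delta^{r\kappa-\eta/10+o(1)}$. Thus $P$ and $\mu'$ eventually satisfy the assumptions of Lemma~\ref{projection}.

By \eqref{rows}, each $\by\in\cC$ belongs to $\Omega_x$ for a set of $t$ of $\mu'$-measure $\approx1$. By Fubini's theorem, there is a set of $t$ of $\mu'$-measure $\approx1$ for which $\nu^{2n}(\cC\cap\Omega_x)\approx\nu^{2n}(\cC)$. Choose such a $t$ outside the exceptional set of Lemma~\ref{projection}, and let $P'\subset P$ be the image of $\cC\cap\Omega_x$. By \eqref{cell}, we have $|P'|_\Delta\approx|P|_\Delta$. Lemma~\ref{projection} and \eqref{taylor2} yield
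\[
|\{w_j(x,\by):\by\in\cC\cap\Omega_x\}|_\Delta\gg\Delta^{-\gamma/2-\eta}.
\]

On the other hand, \eqref{taylor1} shows that $\cC\cap\Omega_x$ is covered by $O(1)$ $\bq$-cells over $x$. By \eqref{subcell} and \eqref{lin2}, it is covered by at most $\Delta^{-\gamma_j-\eta/10+o(1)}$ $(\bq+\delta\be_j)$-cells over $x$. On each of these, $w_j(x,\cdot)$ varies by at most $2\Delta$. Therefore
\[
\frac{\gamma_j+\gamma_{j+1}}2+\eta\le\gamma_j+\frac\eta{10},
\]
which implies (iv). \qed

\section{Proofs of Lemma~\ref{diff} and Theorem~\ref{general}}\label{sec:end}

\begin{proof}[Proof of Lemma~$\ref{diff}$]
Let $F$ be the function, and fix a square $S\subset\mathbb{R}^2$. In this proof, implicit constants depend only on $n$, $S$ and the Lipschitz constant of $F$.

First suppose that $F$ is smooth, and denote its partial derivatives by subscripts. Submodularity means that $F_{ij}\le0$ for $i\ne j$. Fix $\bv\in\mathbb{R}^n$ and evaluate all derivatives at $\bp(a,b)+\bv$. Since $\partial_aF_i=\sum_jF_{ij}$ and $\partial_bF_i=-\sum_jjF_{ij}$, we have
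\[
\sum_{i,j}(i-j)^2|F_{ij}|=-\sum_{i,j}(i-j)^2F_{ij}=-2\sum_i\bigl(i^2\,\partial_aF_i+i\,\partial_bF_i\bigr).
\]
Multiply by a non-negative smooth function of compact support that equals $1$ on $S$, and integrate by parts. This gives, uniformly in $\bv$,
\[
\iint_S|F_{ij}(\bp(a,b)+\bv)|\,da\,db\ll1\qquad(i\ne j).
\]
The points $\bp(a,b)+\bv$ and $\bp(a+v_i,b)$ have the same $i$th coordinate. Put $G_i(a,b)=F_i(\bp(a,b))$. Integrating along the segment between these points, we obtain
\[
\iint_S|F_i(\bp(a,b)+\bv)-G_i(a+v_i,b)|\,da\,db\ll|\bv|.
\]
Since $F(\bp+\bv)-F(\bp)=\sum_iv_i\int_0^1F_i(\bp+t\bv)\,dt$, it follows that
\begin{equation}\label{second}
\iint_S\Bigl|F(\bp(a,b)+\bv)-F(\bp(a,b))-\sum_i\int_0^{v_i}G_i(a+t,b)\,dt\Bigr|\,da\,db\ll|\bv|^2.
\end{equation}

A general $F$ is the uniform limit of its mollifications, which are submodular and have the same Lipschitz bound. Along a subsequence, the corresponding functions $G_i$ converge weakly-$*$ in $L^\infty(\mathbb{R}^2)$. Testing against bounded functions on $S$, we see that \eqref{second} holds for $F$ and the limits, which we again call $G_i$.

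Apply \eqref{second} with $\bv=2^{-k}\bu$, where $\bu\in\mathbb{Q}^n$, multiply by $2^k$, and sum over $k\ge1$. The series converges, so the integrand is $o(2^{-k})$ almost everywhere. Also, for almost every $(a,b)$, the point $a$ is a Lebesgue point of each $G_i(\cdot,b)$. Hence, for almost every $(a,b)\in S$,
\[
2^k\bigl(F(\bp(a,b)+2^{-k}\bu)-F(\bp(a,b))\bigr)\to\sum_iG_i(a,b)u_i\qquad(k\to\infty)
\]
for all $\bu\in\mathbb{Q}^n$. The left-hand sides are uniformly Lipschitz in $\bu$, so the convergence is uniform for $|\bu|\le1$. Thus $F$ is differentiable at $\bp(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{general}$]
Suppose that the theorem is false. By Proposition~\ref{reduction}, there is a biased family with some profile $f$. Put
\[
\kappa=\min\{f'(0)/2,\ f(1/4)/200\}>0,
\]
and take $\eta$ from Proposition~\ref{function}.

\textbf{Step 1.} We choose the parameters. The set
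\[
Z=\{a\in(1/2,1):f'(1-a)\ge\kappa\}
\]
has positive measure, since $f(b)>\kappa b$ for small $b>0$. By Lebesgue's density theorem, there is an interval $W=[a_-,a_+]\subset(1/2,1)$ of length $w>0$ such that $W\setminus Z$ has measure at most $\kappa w$. Put $\lambda=(a_+/a_-)^{1/2}\in(1,2)$. Since $f'(0)>\kappa$, we can choose $0<b^*\le\min\{1-a_+,\kappa\eta\}$ such that
\begin{equation}\label{dense}
f(b)-f(b/\lambda)>\kappa(b-b/\lambda)\qquad(0<b\le b^*).
\end{equation}

Now let $T$ be a large integer, $b_*=b^*\lambda^{-T}$ and $n=\lceil1/b_*\rceil$. Take $F$ from Proposition~\ref{function} for this $n$, and put $E(a,b)=F(\bp(a,b))$. By \eqref{dense}, Lemma~\ref{diff} and Fubini's theorem, we can choose
\[
b_i\in(b_*\lambda^i,b_*\lambda^{i+1})\qquad(0\le i<T)
\]
such that $f'(b_i)\ge\kappa$ and $F$ is differentiable at $\bp(a,b_i)$ for almost every $a$.

\textbf{Step 2.} We bound the increase of $E(\cdot,b)$ over $W$ for $b=b_i$. For almost every $a\in W$, we have $\partial_aE(a,b)=\sum_j\gamma_j$. By (i), $0\le\gamma_j\le1$, and $\gamma_j=0$ if $jb>a$. In particular, at most $2/b$ of the $\gamma_j$ are non-zero, and $\partial_aE\le2/b$.

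Suppose in addition that $a\in Z$. Then $\gamma_0\le1-\kappa$ by (iii). Whenever $\gamma_j\le1-\kappa$, property (iv) shows that $\gamma_{j+1}<\kappa$ or $\gamma_{j+1}\le\gamma_j-\eta$. By induction, $\gamma_j\le\max\{1-\kappa-j\eta,\kappa\}$ for all $j$. Since $b\le\kappa\eta$, it follows that
\[
\partial_aE(a,b)\le\frac2\eta+\frac{2\kappa}b\le\frac{4\kappa}b.
\]
Integrating over $W\cap Z$ and $W\setminus Z$, we obtain
\begin{equation}\label{increase}
E(a_+,b_i)-E(a_-,b_i)\le6\kappa w/b_i.
\end{equation}

\textbf{Step 3.} We compare different values of $b$. Since $b_{i+1}/b_i\le a_+/a_-$, we have $a_+-jb_{i+1}\ge a_--jb_i$ whenever the right-hand side is positive. By (i), $E(a_+,b_{i+1})\ge E(a_-,b_i)$. Also, $1-1/\lambda\ge(1-\lambda^{-2})/2\ge w/2$. Summing \eqref{increase} therefore gives
\[
E(a_+,b_0)-E(a_+,b_{T-1})\le\frac{6\kappa w}{b_*(1-1/\lambda)}\le\frac{12\kappa}{b_*}.
\]
On the other hand, the first $\lfloor1/(4b_0)\rfloor+1$ coordinates of $\bp(a_+,b_0)$ are at least $1/4$. Thus (ii) and (i) yield
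\[
E(a_+,b_0)\ge\frac{f(1/4)}{4b_0}\ge\frac{25\kappa}{b_*},\qquad
E(a_+,b_{T-1})\le\frac2{b_{T-1}}\le\frac4{b^*}.
\]
Hence $13\kappa\lambda^T\le4$. This is false for large $T$, because $\kappa$ and $\lambda$ do not depend on $T$.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}

Put $s=3/2-1/\alpha>1/2$, and let $A\subset\{1,\ldots,N\}$ be a non-empty set with no difference in $\PS(\alpha)$. Among the dyadic intervals of length $\ell\ge1$, choose an interval $I$ that maximizes $\#(A\cap I)/\ell^s$, and put $J=\#(A\cap I)$. It suffices to show that $J\ll_\alpha\ell^s$. We may assume that $\ell\ge64$.

Divide $I$ into $64$ equal parts. By maximality, each part contains at most $J/8$ elements of $A$. The fullest part contains at least $J/64$ elements, and at least $5J/8$ elements lie outside it and its neighbours. Hence there are $A_1,A_2\subset A$, each with at least $J/128$ elements, such that $A_1-A_2\subset[\ell/64,\ell]$.

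Every $d\in A_1-A_2$ lies outside $\PS(\alpha)$, so
\[
\{-d^{1/\alpha}\}\ge(d+1)^{1/\alpha}-d^{1/\alpha}\gg\ell^{1/\alpha-1}.
\]
By Lemma~\ref{gap} and Parseval's identity, there is $H\ll\ell^{1-1/\alpha}$ such that
\begin{align*}
\#A_1\,\#A_2&\ll\sum_{h\le H}\Bigl|\sum_{a_1\in A_1}\sum_{a_2\in A_2}e\bigl(h(a_1-a_2)^{1/\alpha}\bigr)\Bigr|\\
&\le(\#A_1\,\#A_2)^{1/2}\sum_{h\le H}\sup_{t\in\mathbb{R}}\Bigl|\sum_{\ell/64\le d\le\ell}e(hd^{1/\alpha}+td)\Bigr|.
\end{align*}
The second derivative of the last phase has size $\asymp_\alpha\lambda_h$, where $\lambda_h=h\ell^{1/\alpha-2}\ll1/\ell$. By van der Corput's estimate \cite[Theorem~2.2]{GK}, the sum over $d$ is $\ll_\alpha\ell\lambda_h^{1/2}+\lambda_h^{-1/2}\ll\lambda_h^{-1/2}$. Therefore
\[
J\ll(\#A_1\,\#A_2)^{1/2}\ll_\alpha H^{1/2}\ell^{1-1/(2\alpha)}\ll\ell^{3/2-1/\alpha},
\]
as required. \qed

\end{document}
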